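# No-wait flow shop and asymmetric TSP: hardness beyond 75/74 with logarithmically many machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mucha and Sviridenko reduced the asymmetric traveling salesman problem (ATSP) to no-wait flow shop scheduling with polynomially many machines. They deduced that the latter is NP-hard to approximate within any factor below 75/74. We improve the factor to 43/42, and to 24/23 under randomized reductions. These bounds are also new for ATSP. Our flow shop instances have O(log n) machines and processing times in {1,2}. The number of machines is optimal up to a constant factor unless NP has subexponential algorithms.

## 1. Introduction

A no-wait flow shop has $n$ jobs and $m$ machines. Job $j$ passes through the machines without waiting, with processing times $t_{j1},\dots,t_{jm}$. All machines process the jobs in the same order. Write $S_j(k)=t_{j1}+\dots+t_{jk}$. We seek an order $j_1,\dots,j_n$ minimizing the makespan

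$$
\sum_{\ell<n}\delta(j_\ell,j_{\ell+1})+S_{j_n}(m),\qquad
\delta(i,j)=\max_{1\le k\le m}\bigl(S_i(k)-S_j(k-1)\bigr). \tag{1}
$$

ATSP asks for a shortest tour in a directed metric. Equivalently, it asks for a shortest closed walk through all vertices of a weighted digraph.

### Previous results

The no-wait flow shop is a special case of ATSP. Mucha and Sviridenko [MS] proved a converse: an $\alpha$-approximation for it gives an $\alpha(1+\varepsilon)$-approximation for ATSP. Their reduction embeds an $n$-point directed metric with integer distances at most $W$ using $2nW$ machines.

To our knowledge, the best previous hardness factor for both problems is 75/74, due to Karpinski, Lampis and Schmied [KLS]. It improved the 117/116 of Papadimitriou and Vempala [PV]. Later work on symmetric TSP reached the smaller factor 111/110 [NRT]. On the algorithmic side, ATSP has a constant-factor approximation [STV], now with ratio about 12.26 [HY]. The flow shop has an approximation scheme for fixed $m$ [S].

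### New results

**Theorem 1.** There is a constant $C$ such that the following hold for no-wait flow shops with at most $C\log n$ machines and processing times in $\{1,2\}$. They also hold for ATSP.

- **(a)** Approximation within $43/42$ is NP-hard.
- **(b)** A polynomial-time $24/23$-approximation implies $\mathrm{NP}=\mathrm{ZPP}$.

The bound on the number of machines comes from a refinement of the embedding in [MS]. Let $W,\Delta\ge1$. Call a directed metric $d$ *$(W,\Delta)$-local* if distances between distinct points are integers in $[1,W]$, and there is a point $o$ such that every set

$$
\Gamma(u)=\{v: d(u,v)<d(u,o)+d(o,v)\}
$$

has at most $\Delta$ elements.

**Theorem 2.** From a $(W,\Delta)$-local metric on $n$ points one can construct, in time $\mathrm{poly}(n,W)$, $n$ jobs on $O(W\Delta\log n)$ machines with processing times in $\{1,2\}$ and $\delta(u,v)=d(u,v)+2$.

Consequently, for fixed $W,\Delta,\varepsilon$, an $\alpha$-approximation for flow shops with these processing times and $O(\log n)$ machines gives an $\alpha(1+\varepsilon)$-approximation for $(W,\Delta)$-local ATSP.

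Our hard ATSP instances are local with constant $W$ and $\Delta$. We do not claim that every ATSP instance reduces to $O(\log n)$ machines.

**Proposition 3.** For fixed $\varepsilon>0$, a $(1+\varepsilon)$-approximate schedule can be found in time $\exp(2^{O(m)}\log^2 n)$ times a polynomial in the input size. Hence Theorem 1(a) cannot hold with $o(\log n)$ machines unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{n^{o(1)}})$.

### Method

The main new gadget tests an odd-parity equation with one forced undirected edge leading to a common root. For part (b) we also dispense with consistency amplifiers, and bound all tours at once by a first-moment calculation.

Forced edges and exclusive-or devices like our switches appear in [PV, L, KLS]. The random wiring is inspired by Trevisan's sparsification [T1]. The amplifier for part (a) is a variant of the Berman–Karpinski wheel [BK], with a new analysis.

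The only hardness result we use is the following.

**Håstad's theorem** ([H]; see [KLS, Theorem 2] for this bounded-occurrence form). For every $\varepsilon>0$ there is a constant $k_0$ for which the following problem is NP-hard. The input is a system of $q$ equations mod 2, each with three distinct variables. Each variable $v$ occurs $k_v$ times, where $1\le k_v\le k_0$. One must distinguish:

- **YES:** some assignment satisfies at least $(1-\varepsilon)q$ equations;
- **NO:** every assignment satisfies at most $(\frac12+\varepsilon)q$ equations.

Note that $\sum_v k_v=3q$. We write $[\,\cdot\,]$ for the indicator of a condition.

## 2. Networks and tours

A *network* consists of a root $o$, switches, checks, and directed arcs called *wires*. It has a parameter $\beta\in(0,1]$.

- A *switch* is a pair of nodes $a,b$, its *ends*. Each end has exactly one incoming and one outgoing wire.
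- A *check* is a node labelled *odd* or *even*. It has three wires, not all incoming and not all outgoing. Each joins it to a switch end.
- The root has no wires.

A *flow* assigns nonnegative integers to the wires so that, at each switch, the two incoming wires and the two outgoing wires have the same total $A\ge1$. We call $A$ the *load*. Conservation is not required at checks.

At a switch, let $z$ be the inflow minus the outflow at $a$. This equals the outflow minus the inflow at $b$. The *penalty* of the switch is

$$
A-1+[z\text{ is even}].
$$

A check is *violated* if the sum of its three wire values does not have its labelled parity. The penalty $\operatorname{pen}(\phi)$ of a flow $\phi$ is the sum of the switch penalties plus $\beta$ times the number of violated checks. The *base cost* is

$$
B=2\cdot\#\text{switches}+\beta\,(\#\text{odd checks}+2\cdot\#\text{even checks}).
$$

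We turn a network into a weighted digraph $G$. Fix an integer $L\ge2$. A *rod* of length $w$ is a path of $L$ edges with new interior vertices. Each edge can be traversed in either direction at cost $w/L$. The graph $G$ contains:

- every wire, with length $\frac12$ for each of its endpoints that is a switch end;
- a rod of length 1 between the ends of each switch;
- one rod of length $\beta$ from each odd check to $o$;
- two rods of length $\beta$ from each even check to $o$.

In both of our constructions, every vertex will be within distance 12 of $o$ in both directions. Assume this, and let OPT be the length of a shortest closed walk through all vertices.

**Lemma 4.**

1. $\mathrm{OPT}\ge(1-2/L)B+\min_\phi\operatorname{pen}(\phi)$.
2. Let $\phi$ be a flow in which all switch penalties are zero. Suppose the rods and the wires of positive flow form $c$ connected components besides that of $o$. Then $\mathrm{OPT}\le B+\operatorname{pen}(\phi)+24c$.

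*Proof.* (1) Take a closed walk through all vertices, and let $\phi$ count its traversals of each wire. The walk enters and leaves the rod of each switch equally often, and at least once. So $\phi$ is a flow. The total cost of the wires is the sum of the loads.

On a rod of length $w$, the net number of forward traversals is the same integer $\zeta$ on every edge. If $\zeta\ne0$, the rod costs at least $w|\zeta|$. If $\zeta=0$, every edge is traversed an even number of times. At most one edge is unused, since vertices between two unused edges would be cut off. In both cases the rod costs at least

$$
w\,(1+[\zeta\text{ is even}]-2/L).
$$

At a switch, $\zeta=\pm z$. At a check, the sum of the values $\zeta$ of its rods has the same parity as the sum of its three wire values. Thus a violated check of either kind has a rod with even $\zeta$. Summing over wires and rods proves (1).

(2) All wire values are 0 or 1, and $z=\pm1$ at each switch. Take each wire of value 1 once. Traverse each switch rod once, in the direction that balances both ends.

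The wire imbalance at a check has absolute value at most 2. A satisfied odd check has imbalance $\pm1$, and a satisfied even check has imbalance $0$ or $\pm2$. So a satisfied check can be balanced by traversing each of its rods once. A violated check needs one additional rod traversal.

The resulting multigraph covers all vertices and costs $B+\operatorname{pen}(\phi)$. It is balanced away from $o$, and hence also at $o$. Join each other component to $o$ by a round trip of length at most 24, and take an Euler tour. ∎

## 3. The randomized construction

Set $\beta=1$, and let $K$ be a large constant.

**Rings.** Variable $v$ gets $N_v=12Kk_v$ switches $(a_i,b_i)$, indexed by $i\in\mathbb Z_{N_v}$. *Ring wire* $i$ joins $b_i$ and $a_{i+1}$. It is directed from the even-numbered switch to the odd-numbered one.

Each end needs one more wire, called its *port*. Ports of even switches have direction *in*, and ports of odd switches have direction *out*. Give the ports at $b_i$ and $a_{i+1}$ the *sign* $i\bmod2$. Each switch then has one port of each sign.

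The *class* of a port is the triple (variable, sign, direction). Each of the four classes of $v$ has $6Kk_v$ ports.

**Checks.** Consider an equation $x_{v_1}+x_{v_2}+x_{v_3}\equiv c$. Create $K$ odd checks for each combination of

- one of the four vectors $s\in\{0,1\}^3$ with $s_1+s_2+s_3\equiv c+1$, and
- one of the six nonconstant vectors $r\in\{\mathrm{in},\mathrm{out}\}^3$.

Such a check has three *sockets*, of classes $(v_j,s_j,r_j)$ for $j=1,2,3$. Each class of $v$ has exactly $6Kk_v$ sockets. Attach the ports of each class to its sockets by a uniformly random bijection, independently for different classes.

There are $M=24Kq$ checks and $\sum_vN_v=\frac32M$ switches, so $B=4M$. Every switch has a ring neighbour whose ports have the opposite direction, so the distance bound of 12 holds.

**Lemma 5.** Let $\varepsilon\le10^{-4}$ and let $K$ be sufficiently large. In the YES case, $\mathrm{OPT}\le B+\varepsilon M$ for every wiring. In the NO case, with probability at least $1-e^{-0.003M}$, every flow has penalty greater than $0.175M$.

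*Proof.* In the YES case, put the value $x_v\oplus s$ on every port of $v$ with sign $s$. Give each ring wire the complement of the value of the ports at its endpoints. Every switch then has load 1 and $z=\pm1$. All checks of satisfied equations are satisfied. Every switch has a port of value 1, which connects it to a check and hence to $o$. Lemma 4(2) gives the claim.

Now consider the NO case.

**Step 1: patterns.** A *pattern* specifies, on each ring, integers $h_i\ge0$ with $h_{i-1}+h_i\ge1$, and bits $\sigma_i$. It assigns

$$
\text{parity }h_{i-1}+\sigma_i+1\text{ to the port at }a_i,\qquad
\text{parity }h_i+\sigma_i+1\text{ to the port at }b_i.
$$

Put $X_v=\sum_i(h_{i-1}+h_i-1)$, summed over the ring of $v$. Given a wiring, the penalty of a pattern is $\sum_vX_v+\sum\sigma_i+\mathrm{viol}$. Here viol counts the checks whose port parities have even sum.

Every flow gives a pattern of the same penalty: let $h_i$ be the value of ring wire $i$, and let $\sigma_i=[z_i\text{ is even}]$. The set of patterns does not depend on the wiring. We will bound the expectation of

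$$
Z=\sum_{\text{patterns}}19^{-\text{penalty}}.
$$

**Step 2: independent sockets.** Fix a pattern. Suppose a class has $N$ ports, of which $j$ have odd parity. Its socket parities are distributed as $N$ independent Bernoulli$(j/N)$ bits conditioned on having sum $j$. That event has probability at least $1/(N+1)$, because $j$ is a mode of the binomial distribution.

We may therefore bound the expectation of a nonnegative function by making all sockets independent and multiplying by

$$
\prod_v(1+6Kk_v)^4\le(1+6K)^{12q}.
$$

Write the mean of $(-1)^{\text{parity}}$ on class $(v,s,r)$ as $g_{v,r}+(-1)^sf_{v,r}$. Both $g_{v,r}$ and $f_{v,r}$ lie in $[-1,1]$. For a check $C$, let $\mu_C$ be the product of its three class means. In the independent model, $C$ is violated with probability $(1+\mu_C)/2$. Hence

$$
\mathbb E\,19^{-\mathrm{viol}}
\le(1+6K)^{12q}\prod_C\tfrac{10}{19}(1-0.9\mu_C)
\le(1+6K)^{12q}\left(\tfrac{10}{19}\right)^M e^{0.9\left|\sum_C\mu_C\right|}. \tag{2}
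$$

**Step 3: bounding $\sum_C\mu_C$.** Fix an equation and a direction vector. Over the four sign vectors, the signs are uniform and pairwise independent. The average of $\mu_C$ is therefore

$$
\prod_{j=1}^3 g_{v_j,r_j}-(-1)^c\prod_{j=1}^3 f_{v_j,r_j}.
$$

For the $f$-terms, define

$$
Q(\xi)=\frac1q\sum_{\text{equations}}(-1)^c\,\xi_{v_1}\xi_{v_2}\xi_{v_3}.
$$

In the NO case, $Q\le2\varepsilon$ on all $\pm1$ vectors. Since $Q$ is odd and multilinear, $|Q|\le2\varepsilon$ whenever all coordinates lie in $[-1,1]$. Summing over the six nonconstant direction vectors, the total contribution of the $f$-terms has absolute value

$$
4Kq\left|8Q\!\left(\tfrac{f_{\rm in}+f_{\rm out}}2\right)-Q(f_{\rm in})-Q(f_{\rm out})\right|
\le80Kq\varepsilon=\tfrac{10}3\varepsilon M.
$$

For the $g$-terms, note that $g_{v,r}$ is an average over the $N_v/2$ switches with ports of direction $r$. A switch contributes zero when its load $h_{i-1}+h_i$ is odd, because its two ports then have opposite parities.

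The even-numbered and odd-numbered switches have the same total load $\sum_i h_i$. So each of these two groups has at most $X_v/2$ switches of even load. It follows that

$$
|g_{v,r}|\le\rho_v:=\min(1,X_v/N_v).
$$

Apply the AM–GM inequality to each product of three $g$'s. Since $v$ has $2N_v$ sockets, the $g$-terms contribute at most $\frac23\sum_vN_v\rho_v^3$ in absolute value. Thus

$$
0.9\Bigl|\sum_C\mu_C\Bigr|\le3\varepsilon M+0.6\sum_vN_v\rho_v^3. \tag{3}
$$

**Step 4: summing over one ring.** Drop the subscript $v$. For $0<w<1$ we have $\sum_hw^X=\operatorname{tr}\mathbf T^N$. Here $\mathbf T$ is indexed by the nonnegative integers, with $\mathbf T_{00}=0$ and $\mathbf T_{jk}=w^{j+k-1}$ otherwise.

With $\mathbf e=(1,0,0,\dots)$ and $\mathbf u=(0,1,w,w^2,\dots)$,

$$
\mathbf T=\mathbf e\mathbf u^\top+\mathbf u\mathbf e^\top+w\,\mathbf u\mathbf u^\top.
$$

So $\mathbf T$ has rank two, and its nonzero eigenvalues are the roots of

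$$
(1-w^2)\lambda^2-w\lambda-1=0.
$$

The positive root $\lambda(w)$ is the larger in absolute value, so $\sum_hw^X\le2\lambda(w)^N$. Substitution shows that $\lambda(0.057)<1.031$ and $\lambda(1/3)<1.3$.

We bound the term $19^{-X}e^{0.6N\rho^3}$ in two ranges.

- If $X\le N/3$, it is at most $(e^{1/15}/19)^X\le0.057^X$.
- If $X>N/3$, it is at most $(e^{0.6}/19)^X\le0.1^X\le3^{-X}\,0.3^{N/3}\le3^{-X}\,0.67^N$.

Therefore

$$
\sum_h19^{-X}e^{0.6N\rho^3}\le2\cdot1.031^N+2(1.3\cdot0.67)^N\le4\cdot1.031^N. \tag{4}
$$

**Step 5: conclusion.** Summing over each bit $\sigma_i$ gives a factor $20/19$. There are at most $3q$ rings, so (2)–(4) yield

$$
\mathbb EZ\le\bigl(64(1+6K)^{12}\bigr)^q\,e^{3\varepsilon M}
\left(\tfrac{10}{19}\left(1.031\cdot\tfrac{20}{19}\right)^{3/2}\right)^M.
$$

The last factor is at most $e^{-0.5191M}$. For large $K$, the first is at most $e^{0.0005M}$. Also $3\varepsilon\le0.0003$ and $0.175\ln19<0.5153$.

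If some flow has penalty at most $0.175M$, then $Z\ge19^{-0.175M}$. By Markov's inequality, this has probability at most $e^{-0.003M}$. ∎

## 4. The deterministic construction

### 4.1 An amplifier

Take $6P$ switches $(a_i,b_i)$, indexed by $i\in\mathbb Z_{6P}$. This time, ring wire $i$ is always directed from $b_i$ to $a_{i+1}$. Each switch has an in-port at $b_i$ and an out-port at $a_i$.

The in-ports with $i\equiv0\pmod6$ and the out-ports with $i\equiv3\pmod6$ are the $2P$ *contacts*. A bijection $\pi$ joins the other $5P$ out-ports to the other $5P$ in-ports. We call these wires *links*.

A *bit pattern* assigns bits $\eta_i,U_i,V_i$ to ring wire $i$, in-port $i$ and out-port $i$, subject to

$$
\eta_{i-1}+U_i\equiv\eta_i+V_i\pmod2.
$$

Its cost is

$$
E=\sum_i\bigl([U_i\ne\eta_{i-1}]+[V_i\ne\eta_{i-1}]\bigr).
$$

Let $\Phi$ be the number of contacts with bit 1. The pattern is *compatible* with $\pi$ if the two ports of every link have the same bit.

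**Lemma 6.** For every $\varepsilon>0$ and all sufficiently large $P$, there is a bijection $\pi$ such that:

1. every compatible bit pattern with $\Phi\le P$ satisfies $E\ge0.93(\Phi-\varepsilon P)$;
2. the links, viewed as arcs between switches, form at most three directed cycles.

*Proof.* Choose $\pi$ uniformly at random. A link cycle uses only the $4P$ switches without a contact. So the expected number of cycles of length $\ell$ is at most $(4/5)^\ell/\ell$. These bounds sum to $\ln5<2$, and property 2 holds with probability more than $1/2$. We show that property 1 fails with probability $o(1)$.

**Step 1: comparing contacts and links.** Give contacts weight $-5$ and all other ports weight 1. Let $T$ be the total weight of the ports with bit 1.

Put $c_i=-2,0,2$ for $i\equiv0,1,2\pmod3$, respectively. The two ports of switch $i$ have total weight $w_i=c_i-c_{i-1}$. Define

$$
\tau_i=(\text{weight of the ports of switch }i\text{ with bit }1)+c_{i-1}\eta_{i-1}-c_i\eta_i.
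$$

Then $T=\sum_i\tau_i$. For $\eta_{i-1}=0$, the possibilities are as follows.

| Ports with bit 1 | $\eta_i$ | Cost | $\tau_i$ for $i\equiv0$ | $\tau_i$ for $i\equiv1$ | $\tau_i$ for $i\equiv2$ |
|---|---|---|---|---|---|
| neither | 0 | 0 | 0 | 0 | 0 |
| one (two choices) | 1 | 1 | $3,\,-3$ | $1,\,1$ | $-1,\,-1$ |
| both | 0 | 2 | $-4$ | 2 | 2 |

Complementing all four bits preserves the cost and negates $\tau_i$. This gives the cases with $\eta_{i-1}=1$. In particular,

$$
|T|\le3E. \tag{5}
$$

**Step 2: counting bit patterns.** We claim that for every $y>0$,

$$
\sum_{\text{bit patterns}}y^Ee^{0.3|T|}\le4e^{14.1Py}. \tag{6}
$$

For $\theta=\pm0.3$, the sum $\sum y^Ee^{\theta T}$ is the trace of the product of the matrices

$$
\mathbf M_i=\begin{pmatrix}1+y^2e^{\theta w_i}&yp_i\\ yp_i'&1+y^2e^{-\theta w_i}\end{pmatrix}.
$$

By the table, $p_i=p_i'=2\cosh0.9$ when $3\mid i$. Otherwise $\{p_i,p_i'\}=\{2e^{0.3},2e^{-0.3}\}$.

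In both cases $p_ip_i'/2\ge e^{0.3|w_i|}$, since $2\cosh^2 0.9>e^{1.2}$ and $2>e^{0.6}$. Put $\mathbf Y_i=\begin{pmatrix}0&p_i\\p_i'&0\end{pmatrix}$. Then, entrywise,

$$
\mathbf M_i\le I+y\mathbf Y_i+\tfrac12y^2\mathbf Y_i^2\le e^{y\mathbf Y_i}.
$$

Every real vector $\xi$ satisfies $\xi^\top\mathbf Y_i\xi\le\frac12(p_i+p_i')\|\xi\|^2$. Differentiating $\|e^{y\mathbf Y_i}\xi\|^2$ in $y$ therefore gives $\|e^{y\mathbf Y_i}\|_2\le e^{y(p_i+p_i')/2}$. Finally,

$$
\sum_i\tfrac12(p_i+p_i')=P(4\cosh0.9+8\cosh0.3)<14.1P.
$$

So each of the two traces is at most $2e^{14.1Py}$. Adding them proves (6).

**Step 3: the probability of compatibility.** Call a bit pattern *bad* if $\varepsilon P\le\Phi\le P$ and $E\le0.93\Phi$. If property 1 fails, some bad pattern is compatible.

Fix a bad pattern. It can be compatible only if the non-contact in-ports and the non-contact out-ports contain the same number $F$ of ones. It is then compatible with probability $1/\binom{5P}F$.

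In this case $T=2F-5\Phi$. By (5),

$$
F\ge\Phi\ge E,\qquad
\left|\frac F{5\Phi}-\frac12\right|=\frac{|T|}{10\Phi}\le0.279.
$$

Let $H$ be the binary entropy function with natural logarithms. It is concave and symmetric about $\frac12$, and $H(0.22)>0.526>\ln2-0.168$. Hence $H(\frac12+s)\ge\ln2-0.6|s|$ for $|s|\le0.28$.

Put $t=\Phi/P\le1$. Using $\binom Nk\ge e^{NH(k/N)}/(N+1)$, we obtain

$$
\binom{5P}F\ge t^{-F}\binom{5\Phi}F\ge\frac{t^{-E}\,2^{5\Phi}e^{-0.3|T|}}{5P+1}.
$$

**Step 4: the union bound.** A bad pattern satisfies $t^E\le15^{0.93\Phi}(t/15)^E$. Apply (6) with $y=t/15$. The expected number of compatible bad patterns with a given $\Phi$ is at most

$$
4(5P+1)\exp\bigl(\Phi\,(0.93\ln15+0.94-5\ln2)\bigr)\le4(5P+1)e^{-0.007\Phi}.
$$

The sum over $\varepsilon P\le\Phi\le P$ tends to zero as $P\to\infty$. ∎

### 4.2 The network

Set $\beta=0.93$. Negating all variables flips every right-hand side. So we may assume that at most half of the equations have right-hand side 0.

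Variable $v$ gets an amplifier from Lemma 6 with $P_v=Kk_v$, where $K$ is a large constant. Since $k_v\le k_0$, the amplifier can be found by exhaustive search in constant time.

Each equation gets $2K$ checks, labelled with the parity of its right-hand side. Attach $K$ of them to in-contacts of its first two variables and an out-contact of its third. Attach the other $K$ with the directions reversed. Use every contact exactly once.

There are $M=2Kq$ checks, $\sum_vP_v=\frac32M$, and there are $9M$ switches. Hence

$$
B\le18M+\tfrac32\cdot0.93M=19.395M.
$$

Contacts of each direction occur at every sixth switch. Following the ring shows that the distance bound of 12 holds.

**Lemma 7.** In the YES case, $\mathrm{OPT}\le B+(\varepsilon+108/K)M$. In the NO case, every flow has penalty at least $0.93(\frac12-\frac52\varepsilon)M$.

*Proof.* In the YES case, put $x_v$ on all ports of the amplifier of $v$, and $1-x_v$ on its ring wires. All switch penalties vanish, and at most $\varepsilon M$ checks are violated.

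If $x_v=0$, the ring forms one component. If $x_v=1$, every switch outside the at most three link cycles is joined by links to a contact, and hence to $o$. So there are at most $9q$ components besides that of $o$. Lemma 4(2) gives the claim, since $24\cdot9q=108M/K$.

In the NO case, take any flow. Let $x_v$ be a majority parity among the values of the contacts of $v$. Define a bit pattern by adding $x_v$ to each port value and $x_v+1$ to each ring wire value, mod 2. This pattern is compatible and has $\Phi_v\le P_v$.

The load of switch $i$ is even exactly when $U_i\ne\eta_{i-1}$. Its value $z$ is even exactly when $V_i\ne\eta_{i-1}$. So the switch penalties of this amplifier total at least $E$, which is at least $0.93(\Phi_v-\varepsilon P_v)$.

At least $(\frac12-\varepsilon)M$ checks belong to equations violated by the assignment $x$. Each such check is either violated by the flow or attached to a contact with bit 1. Therefore

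$$
\operatorname{pen}\ge0.93\Bigl(\#\text{violated checks}+\sum_v\Phi_v-\tfrac32\varepsilon M\Bigr)
\ge0.93\left(\tfrac12-\tfrac52\varepsilon\right)M. \qquad ∎
$$

## 5. From tours to schedules

We combine the shifted blocks of [MS] with coordinates given by distances to subsets, as in Fréchet and Bourgain embeddings.

### Proof of Theorem 2

**Coordinates.** Say that a set $J$ *serves* the ordered pair $(u,v)$ if it contains $v$ and no point of $\Gamma(u)\setminus\{v\}$. Include each point in $J$ independently with probability $1/(\Delta+1)$. Then any given pair is served with probability at least $1/(e(\Delta+1))$.

By the method of conditional expectations, we can find in polynomial time a set serving at least this fraction of the remaining pairs. Repeating gives nonempty sets $J_1,\dots,J_k$ that serve all pairs, with $k=O(\Delta\log n)$. Define

$$
f_\ell(u)=W+\min_{w\in J_\ell}\bigl(d(u,w)-d(o,w)\bigr)\in\{0,\dots,2W\}.
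$$

The triangle inequality gives $f_\ell(u)-f_\ell(v)\le d(u,v)$.

Suppose $J_\ell$ serves $(u,v)$. Every $w\in J_\ell\setminus\{v\}$ then satisfies

$$
d(u,w)-d(o,w)=d(u,o)\ge d(u,v)-d(o,v).
$$

Thus $f_\ell(u)=W+d(u,v)-d(o,v)$, while $f_\ell(v)\le W-d(o,v)$. We conclude that

$$
d(u,v)=\max_\ell\bigl(f_\ell(u)-f_\ell(v)\bigr). \tag{7}
$$

**Jobs.** Put $D=2W+1$. For $0\le r\le2W$, let block $r$ be the sequence of $2D$ processing times $0^{D-r}1^D0^r$. Its prefix sum at position $j$ is $j-D+r$, truncated to $[0,D]$.

For blocks $r$ and $r'$, every term of the maximum in (1) is at most $\max(0,r-r'+1)$. When $r\ge r'$, this value is attained at position $D-r'+1$.

Let job $u$ be the concatenation of blocks $f_1(u),\dots,f_k(u)$. All blocks have the same sum, so earlier blocks cancel in (1). By (7), $\delta(u,v)=d(u,v)+1$.

Now add 1 to every processing time. This adds exactly 1 to every term of the maximum, so $\delta(u,v)=d(u,v)+2$. There are $m=2Dk=O(W\Delta\log n)$ machines, and every job has total length $3m/2$.

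**Approximation.** Fix $W$ and $\Delta$, and apply this construction to $Rd$ for a large constant integer $R$. An order whose Hamiltonian path has $d$-length $\Lambda$ has makespan

$$
R\Lambda+2(n-1)+\tfrac32m,\qquad m=O(\log n).
$$

Closing the path of an $\alpha$-approximate schedule gives a tour of length at most

$$
\alpha\bigl(\mathrm{OPT}+2n/R+O(\log n)\bigr)+W.
$$

Since $\mathrm{OPT}\ge n$, this is at most $\alpha(1+\varepsilon)\mathrm{OPT}$ when $R\ge4/\varepsilon$ and $n$ is large. Smaller instances can be solved exactly. ∎

### Proof of Theorem 1

Choose $\varepsilon$ small, and then choose $K$ and $L$ large. By Lemmas 4 and 7, the ratio between the NO and YES thresholds of the deterministic construction can be made larger than any number below

$$
1+\frac{0.465}{19.395}>1.0239>\frac{43}{42}.
$$

By Lemmas 4 and 5, the corresponding limit for the randomized construction is

$$
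1+\frac{0.175}4=1.04375>\frac{24}{23}.
$$

Fix the constants so that the two ratios strictly exceed $43/42$ and $24/23$, respectively. This proves (a) for ATSP.

The randomized reduction never errs on YES instances. It errs with small probability on NO instances, even if the bijections are sampled only to within small statistical distance. An approximation within its gap would give $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$. This proves (b) for ATSP.

It remains to check locality. Multiply all lengths in $G$ by $100L$. They become positive integers, and all distances are at most $W=2400L$.

If $v\in\Gamma(u)$, a shortest path from $u$ to $v$ avoids $o$ and has at most $W$ arcs. Every vertex other than $o$ has out-degree at most 4, so $|\Gamma(u)|\le4^{W+1}$. The instances are therefore $(W,\Delta)$-local for absolute constants $W$ and $\Delta$.

Both gaps strictly exceed the stated factors. Theorem 2, with a sufficiently small error parameter, transfers (a) and (b) to flow shops with $O(\log n)$ machines and processing times in $\{1,2\}$. ∎

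## 6. Fewer machines: proof of Proposition 3

We round the jobs to few types, in the spirit of [S]. The resulting threshold parallels Trevisan's logarithmic-dimension hardness for geometric TSP [T2].

Let $C^*$ be the optimal makespan and let $\Sigma=\sum_jS_j(m)$, which we may assume is positive. No machine has total work above $C^*$, so $\Sigma\le mC^*$.

Let $\Lambda_j$ be the smallest number among $\Sigma/n,\,2\Sigma/n,\,4\Sigma/n,\dots$ that is at least $S_j(m)$. At most $2+\log_2n$ values occur, and $\sum_j\Lambda_j\le3\Sigma$.

Put $r=\lceil6/\varepsilon\rceil$. Round every prefix sum of job $j$ down to a multiple of $\gamma_j=\Lambda_j/(rm)$. The rounded sums are nondecreasing, so they describe a job.

Under this rounding, $\delta(i,j)$ decreases by at most $\gamma_i$ and increases by at most $\gamma_j$. The length of job $j$ does not increase, and it decreases by at most $\gamma_j$. By (1), the makespan of every order changes by at most

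$$
\sum_j\gamma_j\le\frac{3\Sigma}{rm}\le\frac\varepsilon2\,C^*.
$$

An optimal order for the rounded jobs is therefore $(1+\varepsilon)$-approximate.

A rounded job is determined by $\Lambda_j$ and a nondecreasing sequence of $m$ integers in $[0,rm]$. So the number of types is at most

$$
\kappa=(2+\log_2n)\binom{rm+m}m\le2^{O(m)}\log n.
$$

Use a dynamic program whose state records the number of scheduled jobs of each type and the type of the last job. It has at most $\kappa(n+1)^\kappa$ states and solves the rounded instance exactly. This gives the stated running time. ∎
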